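\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\FG}{\mathrm{FGor}^{\mathrm{or}}}
\newcommand{\VS}{\mathrm{Vect}^{\mathrm{sym}}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\kq}{\mathrm{kq}}
\newcommand{\Lh}{L_{\A^1}}
\newcommand{\Einf}{\mathcal{E}_\infty}
\newcommand{\Sfr}{\Sigma^\infty_{\mathrm{fr}}}

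\title{Oriented Gorenstein algebras and hermitian K-theory via a single homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoyois, Jelisiejew, Nardin and Yakerson that oriented finite Gorenstein algebras and non-degenerate symmetric bilinear forms have $\A^1$-equivalent group completions, over all schemes. The only geometric input is one explicit family of multiplications on a fixed bilinear space. It degenerates the product of an algebra $A$ with the dual numbers to an algebra that depends only on the bilinear form of $A$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of framed transfers \cite{EHKSY} makes it possible to build motivic spectra out of moduli stacks of finite schemes. Finite flat schemes give algebraic K-theory in this way \cite{HJNTY}, and Hoyois, Jelisiejew, Nardin and Yakerson \cite{HJNY} found the hermitian counterpart. Let $\FG$ be the stack of oriented finite Gorenstein algebras and $\VS$ the stack of non-degenerate symmetric bilinear forms. Their main theorem \cite[Theorem~3.1]{HJNY} says that the forgetful map $\eta\colon\FG\to\VS$ induces an equivalence
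\[
\Lh\bigl((\FG)^\gp\bigr)\simeq \Lh\bigl((\VS)^\gp\bigr)
\]
of presheaves on all schemes. From it they derive a Hilbert scheme model for the Grothendieck--Witt space and the description $\kq\simeq\Sfr\FG$ of very effective hermitian K-theory.

In this note we give a simpler proof of this theorem (Theorem~\ref{thm:gp}) and of its version for mapping telescopes (Theorem~\ref{thm:st}). Let $(A,\varphi)$ be an oriented Gorenstein algebra with unit $e$, and add to its bilinear form a hyperbolic plane with basis $u,x$. For every scalar $t$, the rules
\[
a*b=t\,ab+(1-t^2)\varphi(ab)\,x,\qquad x*a=x*x=0,\qquad 1_t=u+te
\]
make this bilinear space an oriented Gorenstein algebra with unit $1_t$. At $t=1$ it is $A\times\Oo[x]/x^2$, and at $t=0$ it depends only on $\eta(A)$. Thus one stabilization step contracts the fibers of $\eta$, and the theorem follows formally.

The proof in \cite{HJNY}, which is the only earlier one we know of, goes through an auxiliary stack of isotropically augmented algebras. It classifies these in terms of non-unital algebras, constructs their connected sums, and moves the augmentation by a zigzag of homotopies in which two double points collide. It also uses the cyclic permutation criterion of \cite[Proposition~5.1]{BEHKSY}, both to compare the telescopes and to pass to group completions. We need none of these steps, nor any form of the group completion theorem, and our proofs of Theorems~\ref{thm:gp} and~\ref{thm:st} invoke no result of \cite{HJNY}.

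We do take several ideas from that paper: stabilizing by the dual numbers, treating telescopes first, and the algebra that appears at $t=0$ \cite[Example~2.15]{HJNY}. Moreover, if one forgets orientations, our family is an instance of the scaling degeneration in \cite[Proposition~3.6 and Section~4]{HJNY}; see Remark~\ref{rem:compare}. Related degenerations occur in \cite[Proposition~7.1]{Poonen}, \cite[Section~4]{Kaplan}, \cite[Section~2]{HJNTY} and \cite[Proposition~6.5]{HJNY}, the last found independently by Totaro. Our observation is that for $A\times\Oo[x]/x^2$ the degeneration can be carried out with the bilinear form held constant, and that no further homotopy is then required. To pass to group completions we commute a telescope with a bar construction, a device that goes back to McDuff and Segal \cite{MS}.

\subsection*{Conventions}
Algebras are commutative, and $2$ need not be invertible. Presheaves are presheaves of spaces on the category of schemes. Commutative monoids are $\Einf$-monoids, and their group completion $(-)^\gp$ is formed objectwise. An \emph{$\A^1$-equivalence} is a map inverted by the functor
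\[
(\Lh X)(S)=|X(S\times\Delta^\bullet)|,
\]
where $\Delta^\bullet$ is the cosimplicial scheme of algebraic simplices. Since geometric realization commutes with colimits and finite products, so does $\Lh$. It also inverts the projections $\A^1\times X\to X$ \cite[\S2.3]{MV}.

\section{A degeneration of oriented Gorenstein algebras}

Here we construct the homotopy on which everything rests. Fix a scheme $S$ and write $\Oo=\Oo_S$; formulas are written for local sections. A \emph{symmetric space} is a finite locally free $\Oo$-module $V$ with a symmetric bilinear form $B$ that induces an isomorphism $V\simeq V^\vee$. Symmetric spaces and their isomorphisms form the groupoid $\VS(S)$.

\begin{defn}
An \emph{oriented Gorenstein algebra} is a finite locally free $\Oo$-algebra $A$ with a linear map $\varphi\colon A\to\Oo$ such that $B(a,b)=\varphi(ab)$ makes $A$ a symmetric space. We call this symmetric space $\eta(A)$. The groupoid of such pairs $(A,\varphi)$ is $\FG(S)$.
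\end{defn}

The condition says exactly that $\varphi$ freely generates the dualizing $A$-module $A^\vee$. The orientation is recovered from the form and the unit, as $\varphi=B(1,-)$. Hence, lifting a symmetric space $(W,B)$ along $\eta$ amounts to giving an $\Oo$-algebra structure on $W$ such that
\begin{equation}\label{eq:compat}
B(1,yz)=B(y,z)\qquad\text{for all }y,z\in W.
\end{equation}
This identity is bilinear in $y$ and $z$, and it is automatic when either of them is the unit.

\begin{ex}\label{ex:D}
Let $D=\Oo u\oplus\Oo x$ be the dual numbers, with unit $u$ and $x^2=0$, oriented by $u\mapsto 0$ and $x\mapsto 1$. Then $\eta(D)$ is the hyperbolic plane $\Hyp$, in which $B(u,u)=B(x,x)=0$ and $B(u,x)=1$.
\end{ex}

\begin{ex}\label{ex:alpha}
For a symmetric space $V$, give the orthogonal sum $V\perp\Hyp$ the multiplication with unit $u$ and
\[
vw=B(v,w)\,x,\qquad xv=vx=x^2=0\qquad (v,w\in V).
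\]
It is associative because all triple products in $V\oplus\Oo x$ vanish. It satisfies \eqref{eq:compat} because $B(u,vw)=B(v,w)$ and $x$ is orthogonal to $V\oplus \Oo x$. This defines a map $\alpha\colon\VS\to\FG$ with $\eta\alpha(V)=V\perp\Hyp$.
\end{ex}

\begin{constr}\label{constr:family}
Let $(A,\varphi)\in\FG(S)$ have unit $e$, and let $t\in\Oo(S)$. In the symmetric space
\[
W=\eta(A)\perp\Hyp=A\oplus\Oo u\oplus\Oo x,
\]
put $I=A\oplus\Oo x$ and $1_t=u+te$, so that $W=\Oo 1_t\oplus I$ as a module. Define a commutative bilinear product on $I$ by
\[
a*b=t\,ab+(1-t^2)\varphi(ab)\,x,\qquad x*a=x*x=0\qquad(a,b\in A).
\]
It extends uniquely to a bilinear product on $W$ with unit $1_t$. We write $A_t$ for $W$ equipped with this product and the linear form $B(1_t,-)$.
\end{constr}

\begin{prop}\label{prop:family}
The assignment $(t,A)\mapsto A_t$ is a map of presheaves $H\colon\A^1\times\FG\to\FG$, and
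\[
\eta(A_t)=\eta(A)\perp\Hyp,\qquad A_0=\alpha\eta(A),\qquad A_1=A\times D.
\]
Each of the three identifications is the identity of the module $A\oplus\Oo u\oplus\Oo x$.
\end{prop}

\begin{proof}
Since $1_t$ is a unit, it suffices to check associativity and \eqref{eq:compat} on $I$. The element $x$ annihilates $I$ and is orthogonal to $I$, so in both identities the two sides vanish as soon as one argument is $x$. For $a,b,c\in A$ we have
\begin{gather*}
(a*b)*c=t^2abc+t(1-t^2)\varphi(abc)\,x=a*(b*c),\\
B(u+te,\,a*b)=(1-t^2)\varphi(ab)+t^2\varphi(ab)=B(a,b).
\end{gather*}
Thus $A_t$ is an oriented Gorenstein algebra with underlying symmetric space $W$. The construction commutes with base change, and an isomorphism $g\colon A\to A'$ of oriented algebras induces the isomorphism $g\oplus\id\colon A_t\to A'_t$. This gives the map $H$.

For $t=0$ the formulas are those of Example~\ref{ex:alpha}. For $t=1$ the product on $I$ is that of the ideal $A\times\Oo x\subset A\times D$, and $1_t=e+u$ is the unit of $A\times D$, so $A_1=A\times D$ as algebras. In both cases the orientations agree, because the forms and the units do.
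\end{proof}

\begin{rem}\label{rem:compare}
In the coordinates $\bar a=a-t\varphi(a)x$ the product reads $\bar a*\bar b=t\,\overline{ab}+\varphi(ab)x$. This is the degeneration of \cite[Section~4]{HJNY} for the algebra $A\times D$, augmented through $D$. Our orientation takes the value $t^2\varphi(e)$ on the unit. This choice, together with the change of coordinates, is what makes the bilinear form independent of $t$.
\end{rem}

\section{\texorpdfstring{$\A^1$}{A1}-equivalence of the telescopes and of the group completions}

Products of algebras and orthogonal sums make $\FG$ and $\VS$ presheaves of commutative monoids, and $\eta$ is a morphism between them. Our goal is the following statement, which is \cite[Theorem~3.1]{HJNY}.

\begin{thm}\label{thm:gp}
On the category of all schemes, $\eta$ induces an $\A^1$-equivalence
\[
\eta^\gp\colon(\FG)^\gp\to(\VS)^\gp.
\]
\end{thm}

Put $\sigma(A)=A\times D$ and $\tau(V)=V\perp\Hyp$, and regard $\eta$ as an object of the $\infty$-category of arrows of presheaves. The identification $\eta\sigma=\tau\eta$ makes $s=(\sigma,\tau)$ an endomorphism of this object. The colimit of $\eta\xrightarrow{s}\eta\xrightarrow{s}\cdots$ is the induced map between the telescopes of $\sigma$ and $\tau$,
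\[
\eta^\st\colon(\FG)^\st\to(\VS)^\st.
\]
On the way to Theorem~\ref{thm:gp} we also recover \cite[Theorem~3.3]{HJNY}:

\begin{thm}\label{thm:st}
The functor $\Lh$ inverts $\eta^\st$.
\end{thm}

The two theorems are linked by a general lemma. Let $M$ be a presheaf of commutative monoids and $m\in M(\operatorname{Spec}\Z)$. Translation by $m$ is an endomorphism of the free $M$-module $M$. Tensoring with it gives a natural $M$-linear endomorphism $m_X$ of every $M$-module $X$, whose telescope we denote by $X^\st$. Filtered colimits of modules are computed on underlying presheaves, so for $M=\FG$ and $m=D$ this agrees with the notation above.

\begin{lem}\label{lem:gp}
Let $f\colon M\to N$ be a morphism of presheaves of commutative monoids, and let $m\in M(\operatorname{Spec}\Z)$. Suppose that
\begin{enumerate}
\item $f^\st\colon M^\st\to N^\st$ is an $\A^1$-equivalence;
\item for every scheme $S$ and every $y\in\pi_0N(S)$, the element $y+f(m)$ lies in the image of $\pi_0M(S)$.
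\end{enumerate}
Then $f^\gp$ is an $\A^1$-equivalence.
\end{lem}

\begin{proof}
We use two standard facts about relative tensor products: they are computed by the bar construction, and for commutative monoids they are pushouts \cite[Theorem~4.4.2.8, Proposition~3.2.4.7 and Corollary~3.4.1.7]{HA}. Consider the extension of scalars
\[
\Phi(X)=X\otimes_MM^\gp=\bigl|[n]\mapsto X\times M^n\times M^\gp\bigr|
\]
from $M$-modules to $M^\gp$-modules. It preserves colimits, being a left adjoint. It preserves $\A^1$-equivalences, because $\Lh$ commutes with finite products and colimits. The map $\Phi(m_X)$ is translation by $m$ on an $M^\gp$-module, hence an equivalence. So the natural map $\Phi(X)\to\Phi(X^\st)$ is an equivalence, and (1) shows that $\Phi(f)\simeq\Phi(f^\st)$ is an $\A^1$-equivalence.

It remains to identify $\Phi(f)$ with $f^\gp$. We have a pushout square of commutative monoids
\[
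\begin{tikzcd}
M\ar[r,"f"]\ar[d] & N\ar[d]\\
M^\gp\ar[r,"\Phi(f)"] & \Phi(N).
\end{tikzcd}
\]
For each $S$, the monoid $\pi_0\Phi(N)(S)$ is generated by the images of $\pi_0M^\gp(S)$ and $\pi_0N(S)$. Elements of the first image are invertible, and hence by (2) so are those of the second. Thus $\Phi(N)$ is grouplike. Now apply group completion to the square. It remains a pushout, its bottom row is unchanged, and its left vertical map becomes an equivalence. Therefore $N^\gp\to\Phi(N)$ is an equivalence, which identifies $f^\gp$ with $\Phi(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
Proposition~\ref{prop:family} provides a commutative square
\[
\begin{tikzcd}[column sep=large]
\A^1\times\FG\ar[r,"H"]\ar[d,"\id\times\eta"'] & \FG\ar[d,"\eta"]\\
\A^1\times\VS\ar[r,"\tau\circ\pr_2"] & \VS,
\end{tikzcd}
\]
that is, a morphism of arrows $h\colon\id_{\A^1}\times\eta\to\eta$. Its restriction $h_1$ to $t=1$ is $s$. Its restriction $h_0$ to $t=0$ is the composite $\eta\to\id_{\VS}\to\eta$ given by
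\[
\begin{tikzcd}
\FG\ar[r,"\eta"]\ar[d,"\eta"'] & \VS\ar[r,"\alpha"]\ar[d,"\id"] & \FG\ar[d,"\eta"]\\
\VS\ar[r,"\id"] & \VS\ar[r,"\tau"] & \VS.
\end{tikzcd}
\]
These descriptions of $h_0$ and $h_1$ respect the isomorphisms filling the squares, since every isomorphism involved is the identity on underlying modules. There are no higher coherences to check, as these are presheaves of $1$-groupoids.

Both $0$ and $1$ are sections of the projection $\id_{\A^1}\times\eta\to\eta$, which $\Lh$ inverts. Hence $\Lh s\simeq\Lh h_0$, and $\Lh\eta^\st$ is the colimit of a sequence of arrows
\[
\Lh\eta\to\id_{\Lh\VS}\to\Lh\eta\to\id_{\Lh\VS}\to\cdots.
\]
The identity arrows form a cofinal subsequence. So $\Lh\eta^\st$ is a colimit of equivalences, and is therefore an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
Apply Lemma~\ref{lem:gp} with $f=\eta$ and $m=D$. Condition (1) is Theorem~\ref{thm:st}, and condition (2) holds because $V\perp\Hyp=\eta\alpha(V)$.
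\end{proof}

\begin{rem}
Lemma~\ref{lem:gp} does not assert that $m$ acts invertibly on $M^\st$, nor does it compare $M^\st$ with $M^\gp$. This is why no condition on cyclic permutations arises.
\end{rem}

\begin{rem}
The same argument proves the finite flat analogue \cite[Theorem~3.1]{HJNTY}, that $\mathrm{FFlat}^\gp\to\mathrm{Vect}^\gp$ is an $\A^1$-equivalence. One uses the module $A\oplus\Oo u$ with product $a*b=t\,ab$ and unit $u+te$. This is $A\times\Oo$ at $t=1$, and the square-zero extension of $\Oo$ by the module $A$ at $t=0$.
\end{rem}

\section{Consequences for framed suspension spectra}

We close by recalling how Theorem~\ref{thm:gp} enters stable motivic homotopy theory. This deduction is the one in \cite[Section~7]{HJNY}, and nothing above depends on it. For a scheme $S$, let $\FG_S$ and $\VS_S$ be the restrictions of our presheaves to smooth $S$-schemes. Pushforward and tensor product make them commutative algebras in presheaves with framed transfers, compatibly with $\eta$, as described in \emph{loc.\ cit.}

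\begin{cor}\label{cor:framed}
For every scheme $S$, the map $\Sfr\FG_S\to\Sfr\VS_S$ induced by $\eta$ is an equivalence of motivic $\Einf$-ring spectra.
\end{cor}

\begin{proof}
Restriction to smooth $S$-schemes commutes with $\Lh$ and with group completion, and so does forgetting transfers. The symmetric monoidal functor $\Sfr$ inverts $\A^1$-equivalences and group completion maps \cite[Section~3]{EHKSY}. So the claim follows from Theorem~\ref{thm:gp}.
\end{proof}

Suppose that $2$ is invertible on $S$. The target $\Sfr\VS_S$ becomes the hermitian K-theory spectrum $\mathrm{KQ}_S$ after inverting the hermitian Bott element, and it is $\kq_S$ if $S$ is regular over a field \cite[Proposition~7.7]{HJNY} or essentially smooth over a Dedekind scheme \cite[Theorem~1.1]{Bachmann}. These facts about $\VS$ are independent of Theorem~\ref{thm:gp}, and we do not reprove them. Corollary~\ref{cor:framed} carries them over to $\Sfr\FG_S$.

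\end{document}
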